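\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\XEH}{X_{\mathrm{EH}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Torsion-free $G_2$-structures on the generalised Kummer construction
using the Hodge projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluing Eguchi--Hanson spaces of size $t$ into the orbifold $T^7/\Gamma$ gives
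closed $G_2$-structures $\varphi^t$ with small torsion. Platt proved, by a uniform
estimate for the inverse Laplacian, that there is a torsion-free $G_2$-structure
$\varphi^t+\dd\eta^t$ with $\norm{\dd\eta^t}_{C^0}\le ct^{5/2}$ and with a weighted
Hölder bound on $\eta^t$. We give a short proof of this theorem which needs neither
that estimate nor any knowledge of harmonic forms on Eguchi--Hanson space. It yields
$\norm{\dd\eta^t}_{C^0}\le ct^4$, and the exponent $4$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Joyce \cite{Joy96a} obtained the first compact manifolds with holonomy $G_2$ as
resolutions $N_t$ of a flat orbifold $T^7/\Gamma$. He wrote down a closed
$G_2$-structure $\varphi^t$ on $N_t$ and showed that a torsion-free one lies within
$ct^{1/2}$ of it in the $C^0$-norm. Here $t$ is the size of the Eguchi--Hanson spaces
which replace the singularities. Constructions of associative submanifolds and
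instantons on $N_t$ call for finer control of the difference, see
\cite{DPW23,Pla24}.

Such control was provided by Platt \cite{Pla20}, who improved $t^{1/2}$ to $t^{5/2}$
and bounded a primitive of the difference in a weighted Hölder norm. His proof rests on
a uniform estimate for the inverse of the Laplacian on $2$-forms. That estimate uses a
classification of decaying harmonic forms on Eguchi--Hanson space, a Liouville theorem,
a blow-up argument in three regions, and norms which treat the fibrewise harmonic part
of a form separately. Majewski \cite{Maj25a,Maj25b} has since developed uniform linear
theory for much more general orbifold resolutions.

In this article we prove Platt's theorem without these tools, and with better
exponents. The result is Theorem~\ref{thm:main}:

\begin{theorem*}
Let $k\ge2$, $\alpha\in(0,1)$ and $\beta\le0$. There is $c>0$ such that for all small
$t$ there exists $\eta^t\in\Omega^2(N_t)$ for which
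$\tilde\varphi=\varphi^t+\dd\eta^t$ is a torsion-free $G_2$-structure and
\[
 \norm{\eta^t}_{C^{k,\alpha}_{\beta;t}}+\norm{\dd\eta^t}_{C^{k,\alpha}_{\beta;t}}
 \le ct^4 .
\]
In particular, in the unweighted norms,
\[
 \norm{\tilde\varphi-\varphi^t}_{L^\infty}\le ct^4,\qquad
 \norm{\tilde\varphi-\varphi^t}_{C^{0,\alpha}}\le ct^{4-\alpha},\qquad
 \norm{\tilde\varphi-\varphi^t}_{C^{1,\alpha}}\le ct^{3-\alpha}.
\]
\end{theorem*}

The structure $\varphi^t$ and the weighted norms are those of \cite{Pla20}. The main
theorem there states that $\norm{\eta^t}_{C^{2,\alpha/2}_{\beta;t}}\le ct^{7/2-\beta}$
for $\alpha>0$ and $\beta<0$ close to $0$, with the bounds $t^{5/2}$,
$t^{5/2-\alpha/2}$ and $t^{3/2-\alpha/2}$ in $L^\infty$, $C^{0,\alpha/2}$ and
$C^{1,\alpha/2}$. Taking $k=2$ and replacing $\alpha$ by $\alpha/2$ above gives all of
this for every $\alpha\in(0,1)$ and $\beta\in[-1/2,0]$. Remark~\ref{rem:sharp} shows
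that the exponent $4$ is optimal, so the bound $t^{7/2-\beta}$ is false for
$\beta<-1/2$.

The idea is that no uniform operator bound is needed. Let $P$ be the $L^2$-orthogonal
projection onto exact $3$-forms. The equation to be solved is
$\sigma=P(\psi+Q(\sigma))$, where $\psi=O(t^4)$ measures the torsion and $Q$ is
quadratically small. The obvious Hölder estimate for $P$ loses a factor $t^{-7/2}$.
This is harmless on the quadratic term, so only the single form $P\psi$ needs a good
estimate. Comparison with the Hodge decomposition on the flat torus shows that $P\psi$
does not concentrate near the singular set. Differentiating along the singular tori
shows that it does not concentrate at any point of them. A primitive of $\sigma$ is
constructed afterwards by hand.

The equation, and the combination of an $L^2$-bound with local regularity at scale $t$,
are due to Joyce \cite{Joy96a,Joy00}. The closest precedent for our comparison with the
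torus is his cancellation of the leading torsion term in the
$\mathrm{Spin}(7)$-construction \cite{Joy96b}. Platt \cite[Section 4.4]{Pla20} remarks,
without carrying it out, that such a correction should improve the $G_2$-estimate. He
also indicates how his exponent $7/2-\beta$ can be raised to $4-\epsilon$.
Differentiating along symmetry directions and averaging forms over a torus are classical
devices. Apart from the facts recalled in Section~\ref{sec:background}, we use only
Hodge theory, the Sobolev embedding and standard elliptic estimates.

Throughout, $t$ is small and $c$ denotes a constant which may depend on $k,\alpha,\beta$
but not on $t$.

\section{Background}\label{sec:background}

\subsection{The Eguchi--Hanson Space}

Let $r=|x|$ on $\R^4=\C^2$, let $\omega_1,\omega_2,\omega_3$ be the flat hyperkähler
triple, and put
\[
 \theta=\frac{x_0\,\dd x_1-x_1\,\dd x_0+x_2\,\dd x_3-x_3\,\dd x_2}{2r^2},
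 \qquad
 \tau_t=\big(\sqrt{r^4+t^4}-r^2\big)\,\theta ,
\]
so that $\omega_1=\dd(r^2\theta)$. Let $\XEH\cong T^*S^2$ be the blow-up of
$\C^2/\{\pm1\}$ at the origin. The triple $(\omega_1+\dd\tau_t,\omega_2,\omega_3)$
extends to a hyperkähler structure on $\XEH$, the Eguchi--Hanson structure of scale $t$
\cite[Example 7.2.2]{Joy00}. Write $h_t$ for its metric. The dilation $x\mapsto tx$
pulls $h_t$ back to $t^2h_1$. The volume form of $h_t$ is the flat one,
$\frac12\omega_2^2$. In the flat metric,
\begin{equation}\label{eq:tau}
 |\nabla^j\tau_t|\le c_j\,t^4r^{-3-j}\qquad\text{for } r\ge t,\ j\ge0 .
\end{equation}

\subsection{$G_2$-structures}

A $G_2$-structure $\varphi$ on a $7$-manifold determines a metric and the $4$-form
$\Theta(\varphi)=*\varphi$. It is torsion-free if and only if
$\dd\varphi=\dd\Theta(\varphi)=0$. We write $\pi_1,\pi_7,\pi_{14},\pi_{27}$ for the
projections onto the irreducible summands of the bundles of forms, and use the
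following facts from \cite[Chapter 10]{Joy00} and \cite{Bry06}.
\begin{itemize}
\item $\Lambda^4_7=\Lambda^1\wedge\varphi$ and $\Lambda^5_7=\Lambda^1\wedge*\varphi$.
For a $2$-form $b$ we have $b\wedge\varphi=\pm*(2\pi_7b-\pi_{14}b)$, with a sign fixed
by the orientation convention.
\item If $\dd\varphi=0$, then $\pi_7\,\dd\Theta(\varphi)=0$.
\item For a small $3$-form $\sigma$ and $f=\frac13\langle\sigma,\varphi\rangle$,
\begin{equation}\label{eq:Theta}
 \Theta(\varphi+\sigma)=(1+f)*\varphi+2*\pi_7\sigma-*\sigma-F(\sigma),
\end{equation}
where $F$ is a smooth pointwise function of $(\varphi,\sigma)$ which vanishes to second
order at $\sigma=0$ \cite[Proposition 10.3.5]{Joy00}.
\end{itemize}

The next lemma is Joyce's reduction to an elliptic equation
\cite[Theorem 10.3.7]{Joy00}. We include a proof for completeness.

\begin{lemma}\label{lem:joyce}
There is a universal $\epsilon>0$ with the following property. Let $\varphi$ be a closed
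$G_2$-structure on a compact $7$-manifold, let $\psi$ be a $3$-form with
$\dd^*\psi=\dd^*\varphi$ and $|\psi|\le\epsilon$, and set
\begin{equation}\label{eq:Q}
 Q(\sigma)=\tfrac13\langle\sigma,\varphi\rangle\,\psi-*F(\sigma).
\end{equation}
If a smooth closed $3$-form $\sigma$ satisfies $|\sigma|\le\epsilon$ and
$\dd^*\sigma=\dd^*(\psi+Q(\sigma))$, then $\varphi+\sigma$ is torsion-free.
\end{lemma}

\begin{proof}
The form $\vartheta=*\varphi-*\psi$ is closed. Write $2*\pi_7\sigma=\xi\wedge\varphi$
with a $1$-form $\xi$. Then \eqref{eq:Theta} reads
\[
 \Theta(\varphi+\sigma)=(1+f)\vartheta+\xi\wedge\varphi+*(\psi+Q(\sigma)-\sigma),
\]
so $\gamma:=\dd\Theta(\varphi+\sigma)=\dd f\wedge\vartheta+\dd\xi\wedge\varphi$. Put
$m=|\dd f|+|\dd\xi|$. As $\varphi+\sigma$ is closed, $\gamma$ has no $7$-component with
respect to it. Hence $\pi_7\gamma=O(\epsilon m)$ with respect to $\varphi$. Also
$\pi_{14}(\dd f\wedge\vartheta)=O(\epsilon m)$. Therefore
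\[
 \gamma=\mp*\pi_{14}\dd\xi+O(\epsilon m)
 \qquad\text{and}\qquad
 |\dd f|\le c(|\dd\xi|+\epsilon m).
\]
By Stokes' theorem, $\int\dd\xi\wedge\dd\xi\wedge\varphi=0$ and
$\int\dd\xi\wedge\gamma=0$. These identities give
\[
 2\norm{\pi_7\dd\xi}_{L^2}^2=\norm{\pi_{14}\dd\xi}_{L^2}^2\le c\epsilon\norm{m}_{L^2}^2.
\]
Thus $\norm m_{L^2}^2\le c\epsilon\norm m_{L^2}^2$. For small $\epsilon$ this forces
$m=0$, and so $\gamma=0$.
\end{proof}

\section{Torsion-Free $G_2$-Structures on the Resolution}

\subsection{The Glued Structure}

Let $\Gamma\cong\Z_2^3$ be the group of \cite[Part I, Section 2.1]{Joy96a}, which acts on
$T^7$ and preserves a flat $G_2$-structure $\varphi_0$. We need only the following
description of the quotient. The singular set $L$ of $T^7/\Gamma$ is a disjoint union of
flat $3$-tori. It has a neighbourhood $L\times B^4_\zeta/\{\pm1\}$ on which
\[
 \varphi_0=\delta_1\wedge\delta_2\wedge\delta_3-\sum_i\omega_i\wedge\delta_i ,
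\]
where $\delta_1,\delta_2,\delta_3$ is a parallel orthonormal coframe on $L$.

Replacing this neighbourhood by $L\times\{x\in\XEH:r<\zeta\}$ gives the manifold $N_t$.
We extend $r$ by the constant $\zeta$ to the rest of $N_t$ and of $T^7/\Gamma$. Fix a
smooth non-decreasing function $\chi$ which is $0$ on $[0,\zeta/4]$ and $1$ on
$[\zeta/2,\zeta]$. Set
\[
 \tilde\omega_1=\omega_1+\dd\big((1-\chi(r))\tau_t\big),\qquad
 \tilde\omega_2=\omega_2,\qquad\tilde\omega_3=\omega_3,
\]
and define closed forms on $\{r<\zeta\}$ by
\[
 \varphi^t=\delta_1\wedge\delta_2\wedge\delta_3-\sum_i\tilde\omega_i\wedge\delta_i,
 \qquad
 \vartheta^t=\tfrac12\tilde\omega_1\wedge\tilde\omega_1
 -\sum_{(i,j,l)\text{ cyclic}}\tilde\omega_i\wedge\delta_j\wedge\delta_l .
\]
They extend to $N_t$ as $\varphi_0$ and $\Theta(\varphi_0)$. This is the structure of
\cite[Section 4.1]{Pla20}, whose coordinate on $\XEH$ differs from ours by the dilation
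by $t$.

Let $g$ and $*$ be the metric and Hodge star of $\varphi^t$, and let $g_0$ and $*_0$ be
the flat ones. On $\{r\le\zeta/4\}$ the metric is the product $g_L+h_t$, and
$\vartheta^t=\Theta(\varphi^t)$. On $\{r\ge t\}$ the metrics $g$ and $g_0$ are uniformly
equivalent, and \eqref{eq:tau} gives
\begin{equation}\label{eq:decay}
 |\nabla^j(\varphi^t-\varphi_0)|+|\nabla^j(g-g_0)|\le c_j\,t^4r^{-4-j}
\end{equation}
in the flat metric. Define $\psi$ by $*\psi=\Theta(\varphi^t)-\vartheta^t$. Then
\begin{equation}\label{eq:psi}
 \dd^*\psi=\dd^*\varphi^t,\qquad
 \operatorname{supp}\psi\subset A:=\{\zeta/4\le r\le\zeta/2\},\qquad
 \norm\psi_{C^j}\le c_jt^4 .
\end{equation}
The last bound holds because on $A$ both $\Theta(\varphi^t)$ and $\vartheta^t$ equal
$\Theta(\varphi_0)+O(t^4)$ in every $C^j$-norm.

\subsection{Weighted Norms and the Linear Estimates}

\begin{definition}
Let $w=t+r$ and $w(p,p')=\min\{w(p),w(p')\}$. For a form $a$ on $N_t$ put
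\[
 \norm a_{C^{k,\alpha}_{\beta;t}}
 =\sum_{j=0}^k\Big(\sup w^{j-\beta}|\nabla^ja|
 +\sup_{d(p,p')\le w(p,p')}w(p,p')^{j+\alpha-\beta}\,
 \frac{|\nabla^ja(p)-\nabla^ja(p')|}{d(p,p')^\alpha}\Big),
\]
where tensors are compared by parallel transport along a shortest geodesic. We
abbreviate $\norm a_{k,\alpha}=\norm a_{C^{k,\alpha}_{0;t}}$. For forms on $T^7$ the same
notation refers to the flat metric and the same weight $w$.
\end{definition}

The geometry of $N_t$ is uniformly bounded at scale $w$. That is, there is
$\epsilon_0\in(0,1)$, independent of $t$ and $p$, such that the ball $B_p$ of radius
$\epsilon_0w(p)$ about $p$ has two properties. First, $\frac12w(p)\le w\le2w(p)$ on
$B_p$. Second, $B_p$ has coordinates in which $w(p)^{-2}g$, its inverse and
$w(p)^{-3}\varphi^t$ are uniformly bounded with all derivatives. To see this, fix a large
$R$. Where $r\ge Rt$, use flat coordinates and \eqref{eq:decay}. Where $r\le Rt$,
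rescaling by $t^{-1}$ turns $B_p$ into a ball in a fixed compact subset of
$\R^3\times(\XEH,h_1)$.

Hence $\norm\cdot_{k,\alpha}$ is uniformly equivalent to the supremum over $p$ of the
ordinary $C^{k,\alpha}$-norms on the rescaled balls. In particular,
$\norm{a\wedge b}_{k,\alpha}\le c\norm a_{k,\alpha}\norm b_{k,\alpha}$.

Let $P$ be the $L^2$-orthogonal projection onto the exact $3$-forms on $N_t$. By Hodge
theory it preserves smooth forms and $C^{k,\alpha}$-forms, and
\begin{equation}\label{eq:P}
 u=Pa\quad\Longleftrightarrow\quad u\text{ is exact and }*(a-u)\text{ is closed}.
\end{equation}
So $(\dd+\dd^*)Pa=\dd^*a$. The interior Schauder estimate for $\dd+\dd^*$ on the rescaled
ball gives, for $k\ge1$,
\begin{equation}\label{eq:schauder}
 \norm{Pa}_{k,\alpha;\frac12B_p}
 \le c\big(\norm a_{k,\alpha}+w(p)^{-7/2}\norm{Pa}_{L^2(B_p)}\big),
\end{equation}
where the norm on the left is taken over the ball of half the radius. Since $w\ge t$ and
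$\norm{Pa}_{L^2}\le\norm a_{L^2}\le c\norm a_{L^\infty}$, we obtain the crude bound
\begin{equation}\label{eq:crude}
 \norm{Pa}_{k,\alpha}\le ct^{-7/2}\norm a_{k,\alpha}.
\end{equation}

We need two further linear estimates, both for $k\ge1$ and $\alpha\in(0,1)$. They are
proved in Section~\ref{sec:linear}.

\begin{proposition}\label{prop:first}
There is $c_0>0$, independent of $t$, such that $\norm{P\psi}_{k,\alpha}\le c_0t^4$.
\end{proposition}

\begin{proposition}\label{prop:primitive}
Every exact $\sigma\in\Omega^3(N_t)$ has a primitive $\eta\in\Omega^2(N_t)$ with
$\norm\eta_{k,\alpha}\le c\norm\sigma_{k,\alpha}$.
\end{proposition}

\subsection{The Existence Theorem}

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\alpha\in(0,1)$ and $\beta\le0$. For small $t$ there is
$\eta^t\in\Omega^2(N_t)$ such that $\varphi^t+\dd\eta^t$ is a torsion-free
$G_2$-structure and
\[
 \norm{\eta^t}_{C^{k,\alpha}_{\beta;t}}+\norm{\dd\eta^t}_{C^{k,\alpha}_{\beta;t}}\le ct^4.
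\]
Moreover, $\norm{\dd\eta^t}_{L^\infty}\le ct^4$ and
$\norm{\dd\eta^t}_{C^{j,\alpha}}\le ct^{4-j-\alpha}$ for $0\le j\le k$.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the closed ball $\norm\sigma_{k,\alpha}\le2c_0t^4$ in the space of
$3$-forms of class $C^{k,\alpha}$, and let $Q$ be given by \eqref{eq:Q} with
$\varphi=\varphi^t$. We have $\norm\psi_{k,\alpha}\le ct^4$, and $F$ vanishes to second
order. Working on the rescaled balls $B_p$, we therefore get
\[
 \norm{Q(\sigma)-Q(\sigma')}_{k,\alpha}\le ct^4\norm{\sigma-\sigma'}_{k,\alpha}
 \qquad\text{for }\sigma,\sigma'\in\mathcal B .
\]
By \eqref{eq:crude}, the map $\sigma\mapsto P\psi+PQ(\sigma)$ has Lipschitz constant at
most $ct^{1/2}$ on $\mathcal B$. It sends $0$ to $P\psi$, which has norm at most $c_0t^4$
by Proposition~\ref{prop:first}. For small $t$ it is thus a contraction of $\mathcal B$,
and has a fixed point $\sigma$.

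The form $\sigma$ is exact and satisfies $\dd^*\sigma=\dd^*(\psi+Q(\sigma))$. Hence
$\Delta\sigma-\dd\dd^*Q(\sigma)=\dd\dd^*\psi$. This quasilinear system is elliptic,
because the fibre derivative of $Q$ at $\sigma$ is $O(t^4)$. Its $C^{2,\alpha}$-solution
$\sigma$ is therefore smooth, and $\varphi^t+\sigma$ is torsion-free by
Lemma~\ref{lem:joyce}.

Proposition~\ref{prop:primitive} gives $\eta^t$ with $\dd\eta^t=\sigma$ and
$\norm{\eta^t}_{k,\alpha}\le ct^4$. This proves the weighted estimate for $\beta=0$. The
case $\beta<0$ follows because $w$ is bounded above, and the unweighted estimates follow
because $w\ge t$.
\end{proof}

\begin{remark}\label{rem:sharp}
Every torsion-free $G_2$-structure $\tilde\varphi$ on $N_t$ satisfies
$\sup_A|\tilde\varphi-\varphi^t|\ge t^4/c$. Indeed, on $A$ we have
\[
 \varphi^t=\varphi_0-t^4\delta_1\wedge b+O(t^8),\qquad
 b=\dd\Big(\frac{1-\chi(r)}{2r^2}\,\theta\Big).
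\]
Here $b\wedge\omega_2=b\wedge\omega_3=0$, so that $\pi_7(\delta_1\wedge b)=0$, and
$\langle b,\omega_1\rangle=-\chi'/(4r^3)$. Now \eqref{eq:Theta} gives
\[
 \Theta(\varphi^t)=*_0\varphi_0+t^4\kappa+O(t^8),\qquad
 \kappa=-\frac{\chi'}{12r^3}*_0\varphi_0+*_0(\delta_1\wedge b).
\]
The coefficient of $\delta_3\wedge\delta_1$ in $\kappa$ is $\chi'\omega_2/(12r^3)$, which
is not closed. So there is a fixed $2$-form $\mu$, supported in $A$, with
$\int\dd\mu\wedge\kappa=1$. As $\Theta(\tilde\varphi)$ is closed,
\[
 \int\dd\mu\wedge\big(\Theta(\varphi^t)-\Theta(\tilde\varphi)\big)=t^4+O(t^8).
\]
The claim follows because $\Theta$ is Lipschitz near $\varphi_0$.
\end{remark}

\section{Proof of the Linear Estimates}\label{sec:linear}

Both proofs compare $N_t$ with the flat orbifold by means of the following map. Fix a
smooth function $\lambda:[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on
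$[2,\infty)$. Define $q:N_t\to T^7/\Gamma$ by
\[
 q(y,x)=\big(y,\lambda(r/t)\,x\big)\qquad\text{for }(y,x)\in L\times\XEH,\ r<\zeta,
\]
and by the identity elsewhere. Thus $q$ is the identity on $\{r\ge2t\}$, and the
projection to $L$ on $\{r\le t\}$. It lifts locally to smooth maps into $T^7$. So a
smooth $\Gamma$-invariant form $b$ on $T^7$ has a smooth pullback $q^*b$ on $N_t$, and
$\dd q^*b=q^*\dd b$. Moreover,
\begin{equation}\label{eq:q}
 \norm{q^*b}_{L^\infty}\le c\norm b_{L^\infty},\qquad
 \norm{q^*b}_{k,\alpha}\le c\norm b_{k,\alpha}.
\end{equation}
On $\{r\ge2t\}$ this follows from \eqref{eq:decay}. On $\{r\le3t\}$ it holds because,
after rescaling by $t^{-1}$, the map $q$ is the identity in the $L$-directions times a
fixed smooth map on a compact set.

We also fix a cut-off function $\chi_1=\chi_1(r)$, independent of $t$, which equals $1$
on $\{r\le\zeta/8\}$ and is supported in $\{r<\zeta/4\}$.

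\subsection{Comparison with the flat torus}

The tube $\{r\le\rho\}$ has volume $O(\rho^4)$. The next lemma says that, in such tubes,
$Pa$ has no more $L^2$-mass than a bounded form would have.

\begin{lemma}\label{lem:tube}
If $a\in\Omega^3(N_t)$ is supported in $\{r\ge\zeta/8\}$, then
\[
 \norm{Pa}_{L^2(\{r\le\rho\})}\le c\rho^2\norm a_{C^1}
 \qquad\text{for all }\rho\in[t,\zeta/8].
\]
\end{lemma}

\begin{proof}
We may assume $\norm a_{C^1}=1$. Regard $a$ as a $\Gamma$-invariant form on $T^7$. The
flat Hodge decomposition gives $a=\dd\mu+*_0\kappa$, with $\mu$ and $\kappa$ invariant
and $\dd\kappa=0$. Schauder estimates on $T^7$ give $|\dd\mu|+|\kappa|\le c$. On $N_t$
define
\[
 e=a-\dd q^*\mu-*q^*\kappa .
\]
The form $\dd q^*\mu$ is exact and $*q^*\kappa$ is coclosed, so
\[
 Pa=q^*\dd\mu+Pe .
\]
On $\{r\le2t\}$ we have $|e|\le c$ by \eqref{eq:q}. On $\{r\ge2t\}$ we have
$e=(*_0-*)\kappa$, so $|e|\le ct^4r^{-4}$ by \eqref{eq:decay}. Hence
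\[
 \norm{Pe}_{L^2}^2\le\norm e_{L^2}^2
 \le c\Big(t^4+t^8\int_{2t}^\zeta r^{-8}r^3\,\dd r+t^8\Big)\le ct^4\le c\rho^4 .
\]
The form $q^*\dd\mu$ is bounded by \eqref{eq:q}, so its $L^2$-norm on the tube is also at
most $c\rho^2$.
\end{proof}

\subsection{Differentiating along $L$}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Let $u=P\psi$, so that $\norm u_{L^2}\le\norm\psi_{L^2}\le ct^4$. By \eqref{eq:schauder}
it suffices to prove
\begin{equation}\label{eq:goal}
 \norm u_{L^2(B_p)}^2\le c\,w(p)^7t^8\qquad\text{for all }p\in N_t .
\end{equation}
This is clear if $w(p)\ge\zeta/16$. Applying \eqref{eq:schauder} at those points, with
$k=3$, we find
\begin{equation}\label{eq:outer}
 \norm u_{C^3(\{r\ge\zeta/8\})}\le ct^4 .
\end{equation}

Let $\partial_1,\partial_2,\partial_3$ be the vector fields on $L$ dual to the
$\delta_i$. Define an operator on forms on $N_t$ as a sum of squares of Lie derivatives,
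\[
 D=\sum_{i=1}^3\big(\mathcal L_{\chi_1\partial_i}\big)^2 .
\]
It commutes with $\dd$. On $\{r\le\zeta/8\}$ it also commutes with $*$, because the
$\partial_i$ are Killing fields there. The first fact shows that $Du$ is exact and that
$D*(\psi-u)$ is closed. Since $**=1$, \eqref{eq:P} gives
\[
 Du=Pa,\qquad\text{where }a=Du+*D*(\psi-u).
\]
The second fact shows that $a=D\psi=0$ on $\{r\le\zeta/8\}$. Thus
$\norm a_{C^1}\le ct^4$ by \eqref{eq:psi} and \eqref{eq:outer}. Applying
Lemma~\ref{lem:tube} to both $\psi$ and $a$, we obtain
\begin{equation}\label{eq:two}
 \int_{\{r\le\rho\}}\big(|u|^2+|Du|^2\big)\le c\rho^4t^8
 \qquad\text{for }\rho\in[t,\zeta/8].
\end{equation}

Fix $x\in\XEH$ with $r(x)\le\zeta/8$. Then $u(\cdot,x)$ is a function on $L$ with values
in a fixed Euclidean space, and $D$ acts on it as $\sum_i\partial_i^2$. As $\dim L=3$, the
embedding $W^{2,2}(L)\subset C^0(L)$ gives
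\[
 \sup_{y\in L}|u(y,x)|^2\le c\int_L\big(|u|^2+|Du|^2\big)(y,x)\,\dd y .
\]
Now let $w(p)<\zeta/16$ and put $\rho=2w(p)$. The ball $B_p$ lies in the product of a
ball of radius $\rho$ in $L$ with $\{x\in\XEH:r\le\rho\}$. Integrating the last
inequality over this product and using \eqref{eq:two}, we get
$\norm u_{L^2(B_p)}^2\le c\rho^3\cdot\rho^4t^8$. This is \eqref{eq:goal}.
\end{proof}

\subsection{Construction of a primitive}

\begin{proof}[Proof of Proposition~\ref{prop:primitive}]
We may assume $\norm\sigma_{k,\alpha}=1$. The first two steps remove $\sigma$ from the
tube $\{r\le3t\}$, and the third solves the remaining problem on $T^7$.

\medskip\noindent\textbf{Step 1:} averaging along $L$.

Work on one component of $\{r\le\zeta/4\}$. Let $\ell_v$ be the translation of the
$3$-torus by $v\in\R^3$. It preserves $g$ and $w$, and Cartan's formula gives
\[
 \sigma-\ell_v^*\sigma=-\dd\int_0^1\iota_v\,\ell_{sv}^*\sigma\,\dd s .
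\]
Average this over $v$ in a fixed bounded fundamental domain. On $\{r\le\zeta/4\}$ we
obtain $\sigma-\bar\sigma=\dd\eta_1$, where $\bar\sigma$ is the translation-invariant
average of $\sigma$ and
$\norm{\bar\sigma}_{k,\alpha}+\norm{\eta_1}_{k,\alpha}\le c$. The forms
\[
 \chi_1\eta_1\qquad\text{and}\qquad
 \dd(\chi_1\eta_1)=\dd\chi_1\wedge\eta_1+\chi_1(\sigma-\bar\sigma)
\]
are then bounded in $\norm\cdot_{k,\alpha}$.

\medskip\noindent\textbf{Step 2:} the invariant part near the exceptional set.

Let $K_t=\{x\in\XEH:r\le4t\}$. Averaging any primitive of $\sigma$ gives an invariant
primitive of $\bar\sigma$. So on each component of $L\times K_t$ we can write
\[
 \bar\sigma=\sum_{|I|\le2}\delta_I\wedge\sigma_I,
\]
where the $\delta_I$ are wedge products of the $\delta_i$ and the $\sigma_I$ are exact
forms on $K_t$.

On the fixed disc bundle $K_1$, every exact form has a primitive whose
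$C^{k,\alpha}$-norm is at most a constant times its own. To see this, apply the homotopy
formula to the fibrewise retraction onto $S^2$, and use Hodge theory on $S^2$. Since
$(K_t,t^{-2}h_t)$ is isometric to $(K_1,h_1)$, rescaling gives primitives of the
$\sigma_I$ of weighted norm at most $ct$. Hence $\bar\sigma=\dd\eta_2$ on $L\times K_t$,
with $\norm{\eta_2}_{k,\alpha}\le ct$.

Let $\chi_2$ be a fixed cut-off function of $r/t$ which equals $1$ on $\{r\le3t\}$ and is
supported in $\{r<4t\}$. As $\norm{\dd\chi_2}_{k,\alpha}\le c/t$, the forms
\[
 \chi_2\eta_2\qquad\text{and}\qquad
 \dd(\chi_2\eta_2)=\dd\chi_2\wedge\eta_2+\chi_2\bar\sigma
\]
are bounded in $\norm\cdot_{k,\alpha}$.

\medskip\noindent\textbf{Step 3:} the remainder.

The form $\sigma'=\sigma-\dd(\chi_1\eta_1+\chi_2\eta_2)$ is exact on $N_t$, is bounded in
$\norm\cdot_{k,\alpha}$, and vanishes on $\{r\le3t\}$. We may therefore regard it as a
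closed $\Gamma$-invariant form on $T^7$, and then $q^*\sigma'=\sigma'$. For every constant
$\Gamma$-invariant $4$-form $\kappa$, Stokes' theorem gives
\[
 \int_{T^7/\Gamma}\sigma'\wedge\kappa=\int_{N_t}\sigma'\wedge q^*\kappa=0 .
\]
So the harmonic part of $\sigma'$ on $T^7$ vanishes. With the flat Green operator $G$,
the invariant form $\eta_3=\dd^*G\sigma'$ thus satisfies $\dd\eta_3=\sigma'$ and
$\dd^*\eta_3=0$. The Sobolev embedding and the $L^8$-estimate on $T^7$ give
\[
 \norm{\eta_3}_{L^\infty}\le c\norm{\eta_3}_{W^{1,8}}\le c\norm{\sigma'}_{L^8}\le c .
\]
Interior Schauder estimates on flat balls of radius comparable to $w$ then give
\[
 \norm{\eta_3}_{k,\alpha}
 \le c\big(\norm{\eta_3}_{L^\infty}+\norm{\sigma'}_{k,\alpha}\big)\le c .
\]
By \eqref{eq:q}, the form $\eta=\chi_1\eta_1+\chi_2\eta_2+q^*\eta_3$ is a primitive of
$\sigma$ with $\norm\eta_{k,\alpha}\le c$.
\end{proof}

\begin{thebibliography}{Maj25b}

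\bibitem[Bry06]{Bry06}
R.~L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of Gökova
Geometry-Topology Conference 2005, Gökova, 2006, 75--109.

\bibitem[DPW23]{DPW23}
S.~Dwivedi, D.~Platt and T.~Walpuski, \emph{Associative submanifolds in Joyce's
generalised Kummer constructions}, Comm. Math. Phys. (2023), arXiv:2202.00522.

\bibitem[Joy96a]{Joy96a}
D.~D. Joyce, \emph{Compact Riemannian $7$-manifolds with holonomy $G_2$. I, II},
J. Differential Geom. \textbf{43} (1996), 291--328 and 329--375.

\bibitem[Joy96b]{Joy96b}
D.~D. Joyce, \emph{Compact $8$-manifolds with holonomy $\mathrm{Spin}(7)$},
Invent. Math. \textbf{123} (1996), 507--552.

\bibitem[Joy00]{Joy00}
D.~D. Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford University Press,
2000.

\bibitem[Maj25a]{Maj25a}
V.~F. Majewski, \emph{Dirac operators on orbifold resolutions: uniform elliptic theory},
arXiv:2503.08395.

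\bibitem[Maj25b]{Maj25b}
V.~F. Majewski, \emph{$\mathrm{Spin}(7)$-orbifold resolutions}, arXiv:2509.16057.

\bibitem[Pla20]{Pla20}
D.~Platt, \emph{Existence of torsion-free $G_2$-structures on resolutions of
$G_2$-orbifolds using weighted Hölder norms}, arXiv:2011.00482.

\bibitem[Pla24]{Pla24}
D.~Platt, \emph{$G_2$-instantons on resolutions of $G_2$-orbifolds},
Comm. Math. Phys. (2024), arXiv:2208.10903.

\end{thebibliography}

\end{document}
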